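\documentclass{amsart}

\usepackage{amssymb,amsmath,mathtools}
\usepackage[colorlinks,linkcolor={blue},citecolor={blue},urlcolor={purple}]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\div}{\operatorname{div}}

\begin{document}

\title[A closed-form counterexample to maximal regularity]{A closed-form counterexample to maximal regularity for operators in divergence form}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short, self-contained proof of the counterexamples of Bechtel, Mooney and Veraar for parabolic equations in divergence form. They concern higher $L^r(L^s)$-integrability, maximal $L^p$-regularity on $H^{-1}(\R^d)$ and maximal $L^2$-regularity on $L^2(\R^d)$. All dimensions $d\geq2$ and all exponents are covered. The proof rests on the function $x_1(|x|^2+(i-1)(1-t))^{-\gamma}$, which for suitable $\gamma\in\C$ solves a uniformly parabolic equation with explicit rational coefficients.
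\end{abstract}

\maketitle

\section{Introduction}

Let $d\geq 2$. A measurable function $B\colon[0,1]\times\R^d\to\C^{d\times d}$ is called \emph{elliptic} if, for some $\Lambda,\lambda>0$ and all $(t,x)$,
\begin{equation}\label{eq:ell}
 |B(t,x)\xi|\leq\Lambda|\xi|,\qquad \Re\bigl(B(t,x)\xi\cdot\overline\xi\bigr)\geq\lambda|\xi|^2\qquad(\xi\in\C^d).
\end{equation}
For such coefficients we consider
\begin{equation}\label{eq:P}\tag{P}
\left\{
\begin{aligned}
 u'-\div(B\nabla u)&=f\quad\text{on }(0,1),\\
 u(0)&=0.
\end{aligned}\right.
\end{equation}
Function spaces without an indicated domain are taken over $\R^d$. Lions \cite{Lions} proved that each $f\in L^2(0,1;H^{-1})$ gives rise to exactly one solution $u\in L^2(0,1;H^1)$. This solution is also bounded with values in $L^2$, so interpolation and Sobolev embedding place it in $L^r(0,1;L^s)$ for $r,s\in(2,\infty)$ with $\frac2r+\frac ds=\frac d2$. The following two problems ask whether ellipticity alone gives more.

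\begin{problem}\label{problem1}
Let $p\in(1,\infty)\setminus\{2\}$. Does \eqref{eq:P} have a unique solution in $L^p(0,1;H^1)$ whenever $f\in L^p(0,1;H^{-1})$?
\end{problem}

\begin{problem}\label{problem2}
Does $f\in L^2(0,1;L^2)$ imply $u'\in L^2(0,1;L^2)$?
\end{problem}

Problem~\ref{problem1} has a positive answer for $p$ in a neighbourhood of $2$ that depends on the ellipticity constants \cite{DER}. Problem~\ref{problem2} goes back to Lions, and its answer is positive for coefficients that are H\"older continuous in time of order greater than $\frac12$ \cite{OS}. See \cite{ADF} for a survey, including the abstract counterexamples of Dier and Fackler.

Bechtel, Mooney and Veraar \cite{BMV} answered both problems in the negative. Their central result is that $u\in L^r(0,1;L^s)$ can fail whenever $\frac2r+\frac ds<\frac d2$. They obtain it by localizing a self-similar solution due to Mooney \cite{Mooney}, and the difficulty lies in the construction of that solution. Mooney prescribes a profile piecewise, integrates a system of ODEs for the coefficients, and distinguishes three cases. In two of them, constants have to be tuned so that a growing term in the coefficients cancels. Recently, Auscher, Egert and Kosmala \cite{AEK} constructed equally singular solutions for $d=1$ by joining two explicit profiles through a control problem for a Riccati equation. Products of their solutions in separate variables give examples in higher dimensions. For real coefficients, Dong and Li \cite{DL} disproved the $L^p$-estimates in space-time for every $p\neq2$ by convex integration, and Niebel \cite{Niebel} gave a $\frac12$-H\"older continuous counterexample to Problem~\ref{problem2}. These last two constructions do not address the $L^r(L^s)$-integrability of $u$.

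The purpose of this note is to prove all three results of \cite{BMV} from the formula
\begin{equation}\label{eq:formula}
 \zeta(t,x)=x_1\bigl(|x|^2+c(1-t)\bigr)^{-\gamma},\qquad c=-1+i,\quad\gamma\in\C.
\end{equation}
In Proposition~\ref{prop:main} we write down coefficients for which $\zeta$ is a solution. The equation is checked by differentiating twice, and ellipticity follows from a one-line algebraic identity once $\Im\gamma$ is large. There is no ODE to solve, no gluing and no case distinction. Since everything is smooth away from one point, a cut-off produces a smooth forcing term without any estimate on derivatives of the coefficients. The three results, Theorems~\ref{thm:LrLs}, \ref{thm:Lp} and~\ref{thm:L2}, then follow by scaling and, for $p<2$, by duality.

Several ingredients come from earlier work. From \cite{Mooney} we take the use of spiralling self-similar solutions with angular part $x_1/|x|$, and the idea of splitting the coefficients into a radial and a tangential part and solving for the latter. The observation that a symmetric imaginary part does not affect ellipticity goes back to Frehse \cite{Frehse}; see \cite{FM} for the first parabolic example with complex coefficients. Functions such as $x(|x|^2+c(1-t))^{-1/2}$ with $c>0$ were used by Star\'a and John \cite{SJ} for systems in dimension $d\geq3$. Their modulus increases in time, and Mooney showed that this monotonicity rules out sharp examples \cite[Sec.~2]{Mooney}. The new point in \eqref{eq:formula} is the non-real value of $c$, which allows the radial coefficient to be a constant.

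\section{Maximal regularity and a singular solution}

\subsection{Notation and known results}

The dot product on $\C^d$ and the duality $\langle\cdot,\cdot\rangle$ between $H^{-1}$ and $H^1$ are taken to be bilinear. We write $D_R=\{x\in\R^d:|x|<R\}$. Constants implicit in $\lesssim$, $\gtrsim$ and $\simeq$ may depend on $d$, the exponents and the cut-off function, but not on $t$ or $x$.

Let $p\in(1,\infty)$ and $f\in L^p(0,1;H^{-1})$. By a \emph{solution to \eqref{eq:P} in $L^p(0,1;H^1)$} we mean an element $u$ of that space with
\begin{equation}\label{eq:sol}
 u(t)=\int_0^t\bigl(\div(B\nabla u)+f\bigr)\,d\sigma\quad\text{in }H^{-1}
\end{equation}
for almost every $t$. Then $u\in H^{1,p}(0,1;H^{-1})$ and $u(0)=0$. If no space is specified, $p=2$ is understood.

\begin{theorem}[Lions \cite{Lions}]\label{thm:Lions}
If $B$ is elliptic and $f\in L^2(0,1;H^{-1})$, then \eqref{eq:P} has exactly one solution in $L^2(0,1;H^1)$.
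\end{theorem}

We also use the Hilbert-space-valued Sobolev embedding
\begin{equation}\label{eq:Sob}
 H^\nu(0,1;L^2)\hookrightarrow C^{\nu-1/2}([0,1];L^2),\qquad \nu\in(\tfrac12,1],
\end{equation}
which follows from Plancherel's theorem as in the scalar case.

\subsection{An explicit singular solution}

On $\Sigma=([0,1]\times\R^d)\setminus\{(1,0)\}$ put
\[
 \tau=1-t,\qquad \rho=|x|^2,\qquad q=\rho+c\tau=(\rho-\tau)+i\tau,
\]
where $c=-1+i$. The function $q$ takes no value in $(-\infty,0]$, so its principal powers are smooth on $\Sigma$. By homogeneity in $(\rho,\tau)$ we have $|q|\simeq\rho+\tau$. Since $\arg q$ is bounded, it follows that $|q^{-\gamma}|\simeq(\rho+\tau)^{-\Re\gamma}$ for each $\gamma\in\C$.

\begin{proposition}\label{prop:main}
Let $d\geq2$ and $\gamma=\alpha+i\beta$ with $0<\alpha<\frac{d+2}{4}$ and $\beta>0$. Define smooth functions on $\Sigma$ by
\[
 \zeta=x_1q^{-\gamma},\qquad
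 B=\frac{1}{4\gamma}I+\frac{V}{d-1}\bigl(|x|^2I-xx^\top\bigr),
\]
where
\[
 V=\gamma W+\frac{\rho}{q^2}-\frac{d+2}{2q},\qquad W=\frac{\rho}{q^2}-\frac cq.
\]
Then $\partial_t\zeta=\div(B\nabla\zeta)$ on $\Sigma$. If $\beta$ is sufficiently large, then $B$ is elliptic.
\end{proposition}

The value of $B$ at $(1,0)$ is irrelevant, and we take it to be $I$.

\begin{proof}
\textbf{Step 1}: the equation. From $\Delta\bigl(x_1g(\rho)\bigr)=x_1\bigl(4\rho g''(\rho)+2(d+2)g'(\rho)\bigr)$ and $\partial_tq=-c$ we get
\[
 \frac1{4\gamma}\Delta\zeta=\Bigl(\frac{(\gamma+1)\rho}{q^2}-\frac{d+2}{2q}\Bigr)\zeta,
 \qquad \partial_t\zeta=\frac{\gamma c}{q}\,\zeta.
\]
Hence $\partial_t\zeta=\frac1{4\gamma}\Delta\zeta-V\zeta$. The matrix $M=|x|^2I-xx^\top$ satisfies $Mx=0$, so $M\nabla\zeta=q^{-\gamma}Me_1$. The vector field $Me_1=|x|^2e_1-x_1x$ is orthogonal to $x$ and has divergence $(1-d)x_1$. As $Vq^{-\gamma}$ is radial in $x$, this gives
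\[
 \div(VM\nabla\zeta)=Vq^{-\gamma}\div(Me_1)=-(d-1)V\zeta.
\]
Therefore $\div(B\nabla\zeta)=\frac1{4\gamma}\Delta\zeta-V\zeta=\partial_t\zeta$.

\smallskip\noindent\textbf{Step 2}: ellipticity. The matrix $M$ is real, symmetric and positive semidefinite, with norm $\rho$. Since $|V|\lesssim(\rho+\tau)^{-1}$, the coefficients are bounded. Moreover, $\Re\frac1{4\gamma}=\frac{\alpha}{4|\gamma|^2}>0$. Thus \eqref{eq:ell} holds as soon as $\Re V\geq0$. Because $V$ is homogeneous in $(\rho,\tau)$, it is enough to check this on the segment $\rho+\tau=1$, $0\leq\rho\leq1$.

We have $\Im(\overline q^{\,2})=-2\tau(\rho-\tau)$, $\Im(c\overline q)=\rho$ and $|q|^2=(\rho-\tau)^2+\tau^2$, so that
\begin{equation}\label{eq:key}
 \Im W=-\frac{\rho}{|q|^4}\bigl(2\tau(\rho-\tau)+(\rho-\tau)^2+\tau^2\bigr)=-\frac{\rho^3}{|q|^4}.
\end{equation}
Consequently,
\[
 \Re V=\beta\,\frac{\rho^3}{|q|^4}+R,\qquad\text{where}\quad R=\Re\Bigl(\alpha W+\frac{\rho}{q^2}-\frac{d+2}{2q}\Bigr).
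\]
The function $R$ is continuous on the segment and does not depend on $\beta$. At $\rho=0$ we have $W=-1$ and $\Re\frac1q=\Re\frac1c=-\frac12$, whence $R=\frac{d+2}4-\alpha>0$. So $R>0$ for $\rho\leq\delta$, with some $\delta\in(0,1)$. On the remaining part $\delta\leq\rho\leq1$ of the segment, $R$ is bounded and $\rho^3/|q|^4$ has a positive minimum. Hence $\Re V>0$ on the whole segment if $\beta$ is large.
\end{proof}

\begin{remark}
The value of $c$ is chosen to make \eqref{eq:key} a monomial. For general $c$ in the upper half-plane, the same computation gives
\[
 \Im W=-\frac{\rho\,\Im c}{|q|^4}\Bigl(\rho^2+2(1+\Re c)\rho\tau+(|c|^2+2\Re c)\tau^2\Bigr),
\]
and the last two terms vanish identically only for $c=-1+i$.
\end{remark}

\subsection{Failure of $L^r(L^s)$-integrability}

We first localize $\zeta$ and record the three rates that are needed.

\begin{lemma}\label{lem:rates}
Let $d\geq2$ and $\eps\in(0,\frac12)$. There are an elliptic $B=B^\top$ and a compactly supported $f\in C^\infty([0,1]\times\R^d)$ such that the solution $u$ to \eqref{eq:P} belongs to $C^\infty([0,1);H^1)$ and satisfies, for $s\in(1,\infty)$ and $0<\tau\leq\frac12$,
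\begin{align}
 \|u(1-\tau)\|_{L^s}&\gtrsim\tau^{\eps-\frac d4+\frac d{2s}},\label{eq:rate1}\\
 \|u(1-\tau)\|_{H^1}&\simeq\tau^{\eps-\frac12},\label{eq:rate2}\\
 \|u(1-\tau)-u(1-\tfrac\tau2)\|_{L^2}&\gtrsim\tau^{\eps}.\label{eq:rate3}
\end{align}
\end{lemma}

\begin{proof}
Take $\zeta$ and $B$ from Proposition~\ref{prop:main}, with $\alpha=\frac{d+2}4-\eps$ and $\beta$ large.

\smallskip\noindent\textbf{Step 1}: localization. Choose $\varphi\in C_c^\infty(\R\times\R^d)$ with $\varphi(0,\cdot)=0$ and $\varphi=1$ on $[\frac12,1]\times D_1$. On $\Sigma$ define
\[
 u=\varphi\zeta,\qquad f=\partial_tu-\div(B\nabla u).
\]
Both functions are smooth on $\Sigma$ and have bounded support. By Proposition~\ref{prop:main}, $f$ vanishes near $(1,0)$, so it extends smoothly to $[0,1]\times\R^d$. Next, $\nabla\zeta=q^{-\gamma}(e_1-2\gamma x_1x/q)$ shows that $|u|+|\nabla u|\lesssim(\tau+|x|^2)^{-\alpha}$. As $4\alpha>d$, we obtain
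\[
 \|u(1-\tau)\|_{H^1}^2\lesssim\int_{\R^d}(\tau+|x|^2)^{-2\alpha}\,dx\simeq\tau^{\frac d2-2\alpha}=\tau^{2\eps-1}\qquad(0<\tau\leq1).
\]
This is the upper bound in \eqref{eq:rate2}, and it implies $u\in L^2(0,1;H^1)$. For $t<1$ the equation holds classically and $u(0)=0$, which gives \eqref{eq:sol}. Thus $u$ is the solution from Theorem~\ref{thm:Lions}.

\smallskip\noindent\textbf{Step 2}: lower bounds. For $0<\tau\leq\frac12$, $0<\sigma\leq1$ and $y\in D_1$ we have
\[
 u(1-\sigma\tau,\sqrt\tau\,y)=\tau^{\frac12-\gamma}\zeta(1-\sigma,y),\qquad |\tau^{\frac12-\gamma}|=\tau^{\eps-\frac d4}.
\]
Restrict the norms in \eqref{eq:rate1}--\eqref{eq:rate3} to $D_{\sqrt\tau}$ and substitute $x=\sqrt\tau\,y$. This yields the three lower bounds, with the respective constants
\[
 \|\zeta(0,\cdot)\|_{L^s(D_1)},\qquad\|\nabla\zeta(0,\cdot)\|_{L^2(D_1)},\qquad\|\zeta(0,\cdot)-\zeta(\tfrac12,\cdot)\|_{L^2(D_1)}.
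\]
They are positive because $|\partial_1\zeta(1-\sigma,0)|=|c^{-\gamma}|\sigma^{-\alpha}$ is non-zero and strictly decreasing in $\sigma$.
\end{proof}

The following is \cite[Thm.~2.4]{BMV}, with a smooth forcing term.

\begin{theorem}[Failure of higher integrability]\label{thm:LrLs}
Let $d\geq2$ and let $r,s\in(1,\infty)$ satisfy $\frac2r+\frac ds<\frac d2$. Then for some elliptic $B$ and some smooth, compactly supported $f$, which in particular lies in $L^\infty(0,1;L^2)$, the solution to \eqref{eq:P} does not belong to $L^r(0,1;L^s)$.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:rates} with $\eps$ so small that $\eps-\frac d4+\frac d{2s}\leq-\frac1r$. Then $\|u(1-\tau)\|_{L^s}^r\gtrsim\tau^{-1}$ by \eqref{eq:rate1}, and this is not integrable at $\tau=0$.
\end{proof}

\subsection{The answer to Problem~\ref{problem1}}

We turn to \cite[Thm.~2.5]{BMV}. As in that paper, which follows Krylov \cite{Krylov} on this point, the case $p<2$ is treated by duality. We apply it to truncations of $u$ at the critical exponent; a similar truncation is used in \cite{DL}.

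\begin{theorem}[Failure of maximal $L^p$-regularity on $H^{-1}$]\label{thm:Lp}
Let $d\geq2$ and $p\in(1,\infty)\setminus\{2\}$. Then for some elliptic $B$ and some $f\in L^p(0,1;H^{-1})$, problem \eqref{eq:P} has no solution in $L^p(0,1;H^1)$. If $p>2$, then $f$ can be taken smooth and compactly supported.
\end{theorem}

\begin{proof}
Let $B$, $f$ and $u$ be given by Lemma~\ref{lem:rates} with $\eps=|\frac12-\frac1p|$.

\smallskip\noindent\textbf{Case 1}: $p>2$. By \eqref{eq:rate2} we have $\|u(1-\tau)\|_{H^1}^p\simeq\tau^{-1}$, so $u\notin L^p(0,1;H^1)$. Any solution in this space would coincide with $u$ by Theorem~\ref{thm:Lions}.

\smallskip\noindent\textbf{Case 2}: $p<2$. Now $\|u(1-\tau)\|_{H^1}^{p'}\simeq\tau^{-1}$. For $n\geq2$ put $t_n=1-\frac1n$ and
\[
 u_n(t)=u(\min\{t,t_n\}),\qquad f_n=u_n'-\div(B\nabla u_n).
\]
Each $u_n$ is Lipschitz with values in $H^1$, and $\|u_n\|_{L^{p'}(0,1;H^1)}\to\infty$. On the other hand, $f_n=f$ on $(0,t_n)$, while on the interval $(t_n,1)$ of length $\frac1n$ we have
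\[
 \|f_n(t)\|_{H^{-1}}^{p'}\leq\Lambda^{p'}\|u(t_n)\|_{H^1}^{p'}\simeq n.
\]
Hence $(f_n)$ is bounded in $L^{p'}(0,1;H^{-1})$.

Denote time reversal by $\wt h(t)=h(1-t)$. The uniform boundedness principle provides $g\in L^p(0,1;H^{-1})$ for which the sequence $\int_0^1\langle g,\wt u_n\rangle\,dt$ is unbounded. Suppose that \eqref{eq:P}, with the elliptic coefficients $\wt B$ and the forcing term $g$, has a solution $v\in L^p(0,1;H^1)$. Since $v(0)=0$, $\wt u_n(1)=0$ and $B=B^\top$, integration by parts gives
\[
 \int_0^1\langle g,\wt u_n\rangle\,dt
 =\int_0^1\bigl\langle-(\wt u_n)'-\div(\wt B\nabla\wt u_n),v\bigr\rangle\,dt
 =\int_0^1\langle\wt f_n,v\rangle\,dt.
\]
The right-hand side is bounded in $n$ by H\"older's inequality, a contradiction. So the pair $(\wt B,g)$ has the required property.
\end{proof}

\begin{remark}
For $p<2$, Theorem~\ref{thm:Lions} does not apply to general $f\in L^p(0,1;H^{-1})$, which is why we state the result as non-existence. The argument in \cite{BMV} disproves the estimate $\|u\|_{L^p(0,1;H^1)}\leq C\|f\|_{L^p(0,1;H^{-1})}$ for Lions' solutions. This follows from Theorem~\ref{thm:Lp}. Indeed, if the estimate held for all $L^2$-valued step functions $f$, then passing to the limit in \eqref{eq:sol} would produce a solution in $L^p(0,1;H^1)$ for every $f\in L^p(0,1;H^{-1})$.
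\end{remark}

\subsection{The answer to Problem~\ref{problem2}}

Finally, we recover \cite[Thm.~2.7]{BMV}. The case $\nu=1$ settles Problem~\ref{problem2}.

\begin{theorem}[Failure of maximal $L^2$-regularity on $L^2$]\label{thm:L2}
Let $d\geq2$ and $\nu\in(\frac12,1]$. Then for some elliptic $B$ and some smooth, compactly supported $f$, the solution to \eqref{eq:P} does not belong to $H^\nu(0,1;L^2)$.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:rates} with $0<\eps<\nu-\frac12$. The solution $u$ is continuous on $[0,1)$ with values in $L^2$. If it belonged to $H^\nu(0,1;L^2)$, then \eqref{eq:Sob} and \eqref{eq:rate3} would give $\tau^\eps\lesssim\tau^{\nu-1/2}$ for all small $\tau$, which is false.
\end{proof}

The construction has the same limitations as the one in \cite{BMV}. It needs a tangential direction, and hence $d\geq2$. The coefficients are not hermitian, and they are not continuous in time with values in $L^\infty$. For results in dimension one, and for real or H\"older continuous coefficients, we refer to \cite{AEK,DL,Niebel}.

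\end{document}
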